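\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{sbthm}[subsubsection]{Theorem}
\newtheorem{sbprop}[subsubsection]{Proposition}
\newtheorem{sblem}[subsubsection]{Lemma}
\newtheorem{sbcor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{sbpara}[subsubsection]{}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Dc}{\check D}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
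\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Extended period domains and short horizontal endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kato, Nakayama and Usui enlarge the period domain $D$ of a linear algebraic group by adding nilpotent orbits. Their main theorem says that $\Gamma\bs D_\Sigma$ is Hausdorff and, for neat $\Gamma$, is a log manifold and a fine moduli space of log mixed Hodge structures. We deduce it, for arbitrary weak fans, from the limit mixed Hodge structure in one variable. A lower bound for the length of integral horizontal endomorphisms replaces reduction theory and the theory of $\mathrm{SL}(2)$-orbits in several variables.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $G$ be a linear algebraic group over $\Q$ and $D$ a period domain of $G$-mixed Hodge structures. The main results of \cite{KNU}, Theorems 3.3.1 and 3.3.3 there, describe the space $\Gamma\bs D_\Sigma$ of nilpotent orbits modulo a discrete group. This paper gives a direct proof of both.

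One hypothesis must be added to the printed statements, which are false without a restriction on $\Gamma$ (see \ref{counter}). We assume that $\Gamma$ has finite image in $G/G'$, where $G'$ is the commutator subgroup. This includes all $\Gamma\subset G'(\Q)$, which to our knowledge is the setting of the detailed account \cite{KNU5}.

Section \ref{s:earlier} compares our method with earlier work. Section \ref{s:def} recalls the definitions and states the result as Theorem \ref{main}. Section \ref{s:seq} is the core: it compares two sequences which tend to nilpotent orbits and differ by integral isometries. Section \ref{s:proof} derives the theorem by means of explicit charts, and Section \ref{s:ex} contains two examples.

\section{Earlier proofs and the present one}\label{s:earlier}

\subsection{The proof through $\mathrm{SL}(2)$-orbits}

The theorem is due to Kato and Usui \cite{KU} for Griffiths domains. It was extended to graded-polarized mixed period domains in \cite{KNU3} and to pure Mumford--Tate domains in \cite{KP}. For general $G$, a proof is outlined in \cite[3.3.2]{KNU} and carried out in \cite{KNU5}.

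That proof constructs a Borel--Serre space, spaces of $\mathrm{SL}(2)$-orbits, and valuative versions of these and of $D_\Sigma$. Reduction theory makes the action of $\Gamma$ proper on the first space. Properness is then transported through the others, by a map whose continuity rests on the $\mathrm{SL}(2)$-orbit theorems in several variables \cite{CKS, KNU0}. We know of no other proof, even in the pure case; the recent papers \cite{DT, Den} quote the theorem from Kato, Nakayama and Usui.

\subsection{The method of this paper}

\begin{sbpara}
Suppose that a point of $D$ lies far out along two nilpotent orbits, one of them moved by some $\gamma\in\Gamma$. Let $\lambda$ be the largest of all the coordinates. The monodromy logarithms whose coordinates are of order $\lambda$ are almost horizontal at this point and have length $O(1/\lambda)$ in a rescaled Hodge norm.

We show that no nonzero integral, almost horizontal endomorphism is essentially shorter (Lemma \ref{short}). This forces the leading directions of the two orbits to agree exactly (Proposition \ref{lead}). We can therefore move back along the common direction until all coordinates are bounded, and there it suffices that $\Gamma$ acts properly on $D$ itself (Theorem \ref{compare}).
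\end{sbpara}

\begin{sbpara}
Several ingredients are borrowed. The rescaling in \ref{ss:rescale} and the normal form $e^ze^XF$ follow Cattani and Kaplan \cite{CK}; see also \cite{CKS, KNU0}. Cattani, Deligne and Kaplan \cite[2.18]{CDK} bound the weights of almost Hodge integral classes and then lower the largest coordinates step by step. Theirs is the argument closest to Section \ref{s:seq}, although it uses the $\mathrm{SL}(2)^r$-orbit theorem. The control of transversality by the strong topology, and the passage from log Hodge structures to morphisms into toric varieties, come from \cite{KU}. Slices of Schubert cells serve as charts for one-dimensional cones in \cite{Den}.

What we believe to be new is Lemma \ref{short} and its use to compare two cones. The results of Hodge theory which we quote are stated in \ref{split}, \ref{schmid} and \ref{pol}.
\end{sbpara}

\section{The space $\Gamma\bs D_\Sigma$}\label{s:def}

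\subsection{Nilpotent orbits}

\begin{sbpara}
Let $G_u$ be the unipotent radical of $G$ and $\fg=\Lie G$. Fix a homomorphism $h_0:\mathrm{Res}_{\C/\R}\mathbf G_m\to(G/G_u)_\R$ whose weight cocharacter is rational and central and gives negative weights to $\Lie G_u$. It defines a $G$-stable weight filtration $W$ on each $U\in\Rep(G)$. We assume $h_0$ to be \emph{$\R$-polarizable}: the centralizer of $h_0(i)$ in $(G/G_u)'(\R)$ is a maximal compact subgroup.

A point of $D$ is an exact $\otimes$-functor $U\mapsto(U,W,F(U))$ to mixed Hodge structures whose $\gr^W$ is given by a real conjugate of $h_0$. The group $G(\R)G_u(\C)$ acts transitively on $D$, and $\Dc=G(\C)D$. A point of $\Dc$ is determined by its value on one faithful representation.
\end{sbpara}

\begin{sbpara}\label{nilp}
An endomorphism $N$ is \emph{horizontal} at $F$ if $NF^p\subset F^{p-1}$ for all $p$. The relative monodromy filtration $M=M(N,W)$ is the unique filtration, if there is one, which $N$ lowers by $2$ and for which all maps $N^k:\gr^M_{w+k}\gr^W_w\to\gr^M_{w-k}\gr^W_w$ are bijective.

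Our \emph{cones} are sharp rational polyhedral cones of commuting nilpotent elements of $\fg_\R$; interiors are relative interiors. A cone $\sigma$ is \emph{admissible} on $U$ if there are $\sigma$-stable filtrations $M(\tau)$, indexed by its faces, such that $M(\{0\})=W$, each $\tau$ lowers $M(\tau)$ by $2$, and $M(\tau')=M(N,M(\tau))$ whenever $\tau'$ is the smallest face containing $\tau$ and $N\in\sigma$.

For $F\in\Dc$, the pair $(\sigma,F)$ \emph{generates the nilpotent orbit} $(\sigma,e^{\sigma_\C}F)$ if $\sigma$ is admissible on some faithful representation, $\sigma$ is horizontal at $F$, and $\exp(\sum z_jN_j)F\in D$ when all $\operatorname{Im}z_j$ are large. Here the $N_j$ generate $\sigma$.
\end{sbpara}

\begin{sbpara}\label{data}
A \emph{weak fan} $\Sigma$ is a nonempty set of cones, closed under passing to faces, in which two cones are equal as soon as they share an interior point and generate nilpotent orbits with the same $F$. The nilpotent orbits with cone in $\Sigma$ form the set $D_\Sigma$.

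Let $\Gamma\subset G(\Q)$ be a subgroup which preserves a lattice in a faithful representation and has finite image in $G/G'$. We assume that $\Sigma$ is \emph{strongly compatible} with $\Gamma$: it is $\Gamma$-stable, and its cones are generated by logarithms of elements of $\Gamma$. The group $\Gamma$ is \emph{neat} if, in a faithful representation, the eigenvalues of each element generate a torsion-free group.
\end{sbpara}

\subsection{The moduli problem}

\begin{sbpara}
We use the language of \cite[\S1]{KNU3}. The \emph{strong topology} on a subset $Z_0$ of an analytic space $Z$ is the finest one for which all morphisms from analytic spaces to $Z$ with image in $Z_0$ are continuous. An object of $\cB(\log)$ is locally such a subset of an fs log analytic space, with the inverse images of $\cO_Z$ and $M_Z$. It is a \emph{log manifold} if it is locally open in a $Z_0$ of the following kind: $Z$ is log smooth, and $Z_0$ consists of the log points on which finitely many given log $1$-forms pull back to zero.

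A log mixed Hodge structure (LMH) on $S\in\cB(\log)$ consists of a $\Q$-local system with a filtration $W$ on $S^{\log}$, a filtered vector bundle on $S$, and an isomorphism between their extensions to $\cO_S^{\log}$. For $\tilde s\in S^{\log}$ above $s$, a \emph{specialization} is a $\C$-algebra map $\theta:\cO^{\log}_{S,\tilde s}\to\C$; it gives a Hodge filtration on the stalk. The local monodromy must be unipotent, and its logarithm must give an admissible, horizontal action of $\Hom((M_S/\cO_S^\times)_s,\R_{\ge0})$. For $\theta$ far enough in the direction of this cone, the Hodge filtration must form a mixed Hodge structure with each $M(\tau)$.
\end{sbpara}

\begin{sbpara}\label{type}
A \emph{$G$-LMH with $\Gamma$-level structure} $(H,\mu)$ is an exact $\otimes$-functor $H$ from $\Rep(G)$ to LMH on $S$, with a section $\mu$ of the sheaf of $W$-preserving $\otimes$-trivializations of $H_\Q$ modulo $\Gamma$. A representative of $\mu$ at $\tilde s$ and a specialization give a monodromy cone $\kappa\subset\fg_\R$ and a filtration $F$.

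The pair has \emph{type $(h_0,\Sigma)$} if always $F\in\Dc$ and there is $\sigma\in\Sigma$ such that $\kappa$ lies in $\sigma$, $\kappa$ meets the interior of $\sigma$, and $(\sigma,F)$ generates a nilpotent orbit. This $\sigma$ is unique by the weak fan axiom. (It is the ``smallest cone'' of \cite[3.2.2]{KNU}. In a weak fan, where cones may overlap, that phrase has to be read in this way to obtain a condition stable under pull-back.) We get a \emph{period map} $S\to\Gamma\bs D_\Sigma$.

Give $\Gamma\bs D_\Sigma$ the finest topology making all period maps continuous. Its sheaves $\cO$ and $M$ consist of the functions whose pull-backs by all period maps come from $\cO_S$ and $M_S$ respectively.
\end{sbpara}

\subsection{The main theorem}

\begin{sbthm}\label{main}
Let $G,h_0,\Gamma,\Sigma$ be as above.

$(1)$ The space $\Gamma\bs D_\Sigma$ is Hausdorff.

$(2)$ If $\Gamma$ is neat, it is a log manifold.

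$(3)$ If $\Gamma$ is neat, it represents the functor on $\cB(\log)$ of isomorphism classes of $G$-LMH with $\Gamma$-level structure of type $(h_0,\Sigma)$.
\end{sbthm}

\section{Sequences along nilpotent orbits}\label{s:seq}

The group $G$ plays no role in this section. Fix a $\Q$-vector space $V$ with a lattice $L$, a rational filtration $W$, and nondegenerate real $(-1)^w$-symmetric forms $Q_w$ on $\gr^W_wV_\R$. Let $\cG$ be the real algebraic group preserving $W$ and the $Q_w$. Let $\cD$ be the space of filtrations $F$, with fixed Hodge numbers, for which $(W,F)$ is a mixed Hodge structure graded-polarized by the $Q_w$.

Put $E=\End V_\R$ and write $g\cdot v=gvg^{-1}$. We fix a Euclidean norm on $E$ and use the induced norms on its subquotients and their complexifications.

\subsection{Classical facts}

\begin{sbpara}\label{split}
A real mixed Hodge structure $(M,F)$ has Deligne's bigrading $I^{p,q}$. There is a unique real endomorphism $\delta$, with components only of types $(p,q)$ with $p,q<0$, such that $(M,\hat F)$ is split over $\R$, where $\hat F=e^{-i\delta}F$. Let $Y$ be the real endomorphism acting by $w$ on the part of weight $w$ of $(M,\hat F)$. These constructions respect morphisms and tensor operations, and are continuous in $F$ for fixed Hodge numbers. A real morphism $N$ of type $(-1,-1)$ satisfies $[\delta,N]=0$ and $[Y,N]=-2N$. See \cite[2.13, 2.20]{CKS}.

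Lifting the Hodge metrics of $\gr^W$ by the bigrading gives a continuous, $\cG(\R)$-equivariant family of metrics on $V_\C$ parametrized by $\cD$. Hence \emph{$\cG(\R)$ acts properly on $\cD$}. Also, if $F\in\cD$, then $bF\in\cD$ for all $b\in\cG(\C)$ near $1$.
\end{sbpara}

\begin{sbpara}\label{schmid}
Let $N\in\Lie\cG(\R)$ be nilpotent and horizontal at $F$, and suppose that $M=M(N,W)$ exists.

(a) If $e^{iyN}F\in\cD$ for $y\gg0$, then $(M,F)$ is a mixed Hodge structure, the $W_w$ are substructures, and $N$ polarizes each $\gr^W_w$. The last statement means that $Q_w$ is a morphism to $\R(-w)$ and that $Q_w(\cdot,N^k\cdot)$ polarizes the primitive part of $\gr^M_{w+k}\gr^W_w$. This is \cite[6.16]{Sc} on $\gr^W$, with Deligne's lemma \cite[Appendix]{SZ}, \cite[5.2.1]{Ka}.

(b) If the conclusion of (a) holds, then $e^{iN}\hat F\in\cD$. This is the $\mathfrak{sl}_2$-computation \cite[3.12]{CKS}, applied to each $\gr^W_w$.
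\end{sbpara}

\begin{sbpara}\label{orbit}
Let $N_1,\dots,N_m\in\Lie\cG(\R)$ be rational, nilpotent, commuting, and horizontal at $F$. We allow $m=0$ and $N_j=0$. Put $N(u)=\sum u_jN_j$, and read inequalities for vectors coordinatewise. We call $(N;F)$ an \emph{orbit} if

(i) $M(N(u),W)$ exists for $u\ge0$ and depends only on the support of $u$;

(ii) for some $u>0$, we have $e^{iyN(u)}F\in\cD$ for $y\gg0$.

Let $M$ be the filtration belonging to $u>0$. By \ref{schmid}(a), $(M,F)$ is a mixed Hodge structure, and the $N_j$ are morphisms of type $(-1,-1)$. As $u>0$ varies, the Hermitian forms on the primitive parts vary continuously and remain nondegenerate. So every such $N(u)$ polarizes, and
\begin{equation}\label{e:pos}
e^{iN(u)}\hat F\in\cD\qquad\text{for all }u>0.
\end{equation}
For $s>0$ the operator $s^{Y/2}$ preserves $W$ and multiplies $Q_w$ by $s^w$. Hence it normalizes $\cG$ and preserves $\cD$.

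By uniqueness, $M(N(u),W)$ is preserved by every automorphism of $(V_\C,W)$ which multiplies $N(u)$ by a scalar. Thus, for all $u\ge0$, this rational filtration is stable under $Y$ and consists of substructures of $(M,F)$.
\end{sbpara}

\subsection{Rescaling}\label{ss:rescale}

\begin{sbpara}\label{seq}
We consider sequences indexed by $n\to\infty$, omit the index, and pass freely to subsequences. A quantity is $O(\lambda^{-\infty})$ if it is $O(\lambda^{-K})$ for every $K$, and \emph{moderate in $\lambda$} if it is $O(\lambda^K)$ for some $K$. A \emph{sequence along} the orbit $(N;F)$ is a sequence $x=e^{iN(y)}aF$ with $a\in\cG(\C)$ and
\begin{equation}\label{e:seq}
y_j\to\infty,\qquad a\to1,\qquad [a,N_j]=O(y_j^{-\infty})\qquad(1\le j\le m).
\end{equation}

We may assume that all $y_j/y_{j'}$ converge in $[0,\infty]$. Group the indices into classes $J_1,\dots,J_r$ of comparable $y_j$, from largest to smallest, and write $J_{\le k}=J_1\cup\dots\cup J_k$. Put
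\[
\lambda_k=\max_{j\in J_k}y_j,\quad\lambda_{r+1}=1,\quad s_k=\frac{\lambda_k}{\lambda_{k+1}},\quad
B_k=\sum_{j\in J_k}y_jN_j,\quad A_k=\lim\frac{B_k}{\lambda_k}.
\]
Then $s_k\to\infty$. Let $B_{>k}=\sum_{h>k}B_h$ and $W^k=M(A_1+\dots+A_k,W)$.

Define orbits $((N_j)_{j\in J_{\le k}};F_k)$ downwards from $F_r=F$. Let $\delta_k,\hat F_k,Y_k$ belong to $(W^k,F_k)$, and put $F_{k-1}=e^{iA_k}\hat F_k$. By \eqref{e:pos} this is again an orbit, and $F_0\in\cD$. None of these data depends on $n$. Finally put
\[
t_k=s_{k+1}^{Y_{k+1}/2}\cdots s_r^{Y_r/2},\qquad t_r=1,\qquad t=t_0.
\]
By \ref{orbit}, $Y_k$ preserves $W^1,\dots,W^k$. We have $t_{k-1}\cdot N_j=N_j/\lambda_k$ for $j\in J_{\le k}$, and $t$ multiplies $Q_w$ by $\lambda_1^w$.

Let $\cC_k$ be the space of endomorphisms of $(V_\C,W)$ commuting with $N_j$ for $j\in J_{\le k}$. Its elements preserve $W^1,\dots,W^k$. Since it is the kernel of a fixed linear map, every $W$-preserving sequence $b$ satisfies
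\begin{equation}\label{e:near}
[b,N_j]=O(y_j^{-\infty})\ \ (j\in J_{\le k})\quad\Longrightarrow\quad\dist(b,\cC_k)=O(\lambda_k^{-\infty}).
\end{equation}
\end{sbpara}

\begin{sblem}\label{rescale}
Let $a\in\Aut(V_\C,W)$ satisfy \eqref{e:seq}. For $0\le k\le r$,
\[
t_ke^{iB_{>k}}aF=b_kF_k\qquad\text{with }b_k\in\Aut(V_\C,W),\quad b_k\to1.
\]
If $a$ lies in $\cC_k$, or in $\cG(\C)$, so does $b_k$. In particular, a sequence $x$ along an orbit lies in $\cD$ for large $n$, and $tx\to F_0$.
\end{sblem}

\begin{proof}
Put $b_r=a$ and
\[
b_{k-1}=e^{iB_k/\lambda_k}\,\bigl(s_k^{Y_k/2}\cdot(b_ke^{i\delta_k})\bigr)\,e^{-iA_k}.
\]
The identity follows because $s_k^{Y_k/2}$ fixes $\hat F_k$, and the assertions on $\cC_k$ and $\cG(\C)$ are clear from the formula. We show downwards that $b_k\to1$ and $[b_k,N_j]=O(y_j^{-\infty})$ for $j\in J_{\le k}$.

Decompose $b_k-1$ under $\operatorname{ad}Y_k$. Conjugation by $s_k^{Y_k/2}$ does not enlarge the components of weight $\le0$. The others are $O(\lambda_k^{-\infty})$ by \eqref{e:near}, and remain so after conjugation. Since $\delta_k$ has negative weights, $b_{k-1}\to1$. For $j\in J_{\le k-1}$, the norm of $[b_{k-1},N_j]$ exceeds that of $[b_k,N_j]$ by at most a factor moderate in $\lambda_k$, and $\lambda_k\le y_j$.
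\end{proof}

\subsection{Short horizontal endomorphisms}

Let $x$ be a sequence along an orbit, with $r\ge1$. Write $F_x^{-1}E$ for the space of complex endomorphisms horizontal at $x$. The next lemma rests on the fact that a Hodge structure of weight $<-2$ has no nonzero real vector in $F^{-1}$.

\begin{sblem}\label{short}
For each lattice in $\End V$ there is $\varepsilon>0$ with the following property. Let $v$ be a sequence of nonzero lattice vectors such that
\[
|t\cdot v|=O(1/\lambda_1),\qquad\dist(v,F_x^{-1}E)=O(\lambda_1^{-\infty}).
\]
Then $v\in W^1_{-2}E$ and $|t\cdot v|\ge\varepsilon/\lambda_1$ for large $n$.
\end{sblem}

\begin{proof}
Take successive leading terms. Start with $E_0=E$ and $v_0=v$. Let $l_k$ be the least integer with $v_{k-1}\in W^k_{l_k}E_{k-1}$, and let $v_k\ne0$ be its class in $E_k=\gr^{W^k}_{l_k}E_{k-1}$. There are finitely many possibilities for $(l_1,\dots,l_r)$, so we may take it to be constant. The $E_k$ are rational subquotients, so $|v_k|\ge\varepsilon$, where $\varepsilon>0$ depends only on the lattice and the filtrations.

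Every $Y_h$ acts on the subquotient $E_k$. For $h>k$ it preserves $W^1,\dots,W^k$. For $h\le k$ it acts on $E_h$, hence on $E_k$, as the scalar $l_h$. Therefore
\begin{equation}\label{e:lower}
\lambda_1|t\cdot v|\ \ge\ s_1^{(l_1+2)/2}\cdots s_k^{(l_k+2)/2}\,\lambda_{k+1}\,|t_k\cdot v_k|\qquad(0\le k\le r).
\end{equation}
It suffices to prove that all $l_k\ge-2$. Indeed the case $k=r$ then gives $\lambda_1|t\cdot v|\ge s_1^{(l_1+2)/2}\varepsilon$, and the left side is bounded, so $l_1=-2$.

Put $a_0=a$. For $k\ge1$ choose $a_k\in\cC_k$ with $a-a_k=O(\lambda_k^{-\infty})$, by \eqref{e:near}; it satisfies \eqref{e:seq} too. The operator $c_k=e^{iB_{>k}}a_k$ acts on $E_{k,\C}$. We prove by induction on $k\ge1$ that $l_k\ge-2$ and
\begin{equation}\label{e:hor}
\dist(c_k^{-1}\cdot v_k,\,F^{-1}E_k)=O(\lambda_k^{-\infty}).
\end{equation}

By hypothesis if $k=1$, and by induction otherwise, $c_{k-1}^{-1}\cdot v_{k-1}$ lies within $O(\lambda_k^{-\infty})$ of $F^{-1}E_{k-1}$. By \eqref{e:lower} for $k-1$, the vector $t_{k-1}\cdot v_{k-1}$ is bounded, so $v_{k-1}$ is moderate in $\lambda_k$. The operators $c_{k-1}$ and $e^{iB_k}c_k$ differ by $O(\lambda_k^{-\infty})$, and they and their inverses are moderate in $\lambda_k$. Hence $(e^{iB_k}c_k)^{-1}\cdot v_{k-1}$ also lies within $O(\lambda_k^{-\infty})$ of $F^{-1}E_{k-1}$. This vector belongs to the fixed subspace $W^k_{l_k}$, on which the distances to $F^{-1}$ and to $F^{-1}\cap W^k_{l_k}$ are comparable. As $B_k$ acts by zero on $E_k$, we obtain \eqref{e:hor}.

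Lemma \ref{rescale} for $a_k$ gives $t_kc_kF=bF_k$ with $b\in\cC_k$ and $b\to1$. So the real vector $t_k\cdot v_k$ lies within $O(\lambda_k^{-\infty})$ of $b\cdot F_k^{-1}E_k$. By \ref{orbit}, $F_k$ induces a Hodge structure of weight $l_k$ on $E_k$. If $l_k<-2$, the subspaces $b\cdot F_k^{-1}E_k$ make an angle bounded away from zero with the real vectors. Then $t_k\cdot v_k$, and hence $v_k$, is $O(\lambda_k^{-\infty})$. This contradicts $|v_k|\ge\varepsilon$.
\end{proof}

\subsection{Comparison of two sequences}

Let $x=e^{iN(y)}aF$ and $x'=e^{iN'(y')}a'F'$ be sequences along two orbits, and assume that
\[
\gamma x=x'\qquad\text{for a sequence }\gamma\in\cG(\R)\cap\mathrm{GL}(L).
\]

\begin{sbprop}\label{lead}
Let $\lambda$ be the largest coordinate of $(y,y')$, and suppose that $(y,y')/\lambda\to(\alpha,\alpha')$. Then $\gamma\cdot N(\alpha)=N'(\alpha')$ for infinitely many $n$.
\end{sbprop}

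\begin{proof}
Add to each orbit a generator $0$ with coordinate $\lambda$. Then $\lambda_1=\lambda_1'=\lambda$, $A_1=N(\alpha)$ and $A_1'=N'(\alpha')$. Both $t$ and $t'$ multiply $Q_w$ by $\lambda^w$, so $g=t'\gamma t^{-1}$ lies in $\cG(\R)$. It carries $tx$ to $t'x'$. By Lemma \ref{rescale} and properness we may assume that $g\to g_\infty\in\cG(\R)$, with $g_\infty F_0=F_0'$. In particular $\gamma^{\pm1}$ is moderate in $\lambda$.

For $\xi=(u,u')\in\R^{J_1}\times\R^{J_1'}$ put $v(\xi)=N(u)-\gamma^{-1}\cdot N'(u')$. Then
\[
\lambda\,t\cdot v(\xi)=N(u)-g^{-1}\cdot N'(u')\ \longrightarrow\ \psi(\xi):=N(u)-g_\infty^{-1}\cdot N'(u').
\]
For $j\in J_1$, the endomorphism $(e^{iN(y)}a)\cdot N_j$ is horizontal at $x$ and differs from $N_j$ by $O(\lambda^{-\infty})$. The same holds for $x'$. Thus $v(\xi)$ lies within $O(\lambda^{-\infty})$ of $F_x^{-1}E$. For integral $\xi$, all $v(\xi)$ lie in one lattice, and Lemma \ref{short} applies to their nonzero terms. Since $t$ preserves $W^1$, we find for each integral $\xi$:

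(a) $\psi(\xi)\in W^1_{-2}E$;

(b) either $v(\xi)=0$ for all large $n$, or $|\psi(\xi)|\ge\varepsilon$.

By (b), $\psi$ maps the integral vectors onto a discrete group, so $\Ker\psi$ has an integral basis. By (b) again, $v$ vanishes on $\Ker\psi$ for large $n$. It remains to show that $\psi(\alpha,\alpha')=0$, that is, that $A=A_1$ equals $A'=g_\infty^{-1}\cdot A_1'$.

By (a), $A'$ lowers $M(A,W)$ by $2$. By symmetry, $A$ lowers $M(A',W)$ by $2$. The bijectivity required of a relative monodromy filtration is a Zariski open condition on the pencil spanned by $A$ and $A'$. So both filtrations equal $M(A+cA',W)$ for general $c$, and $g_\infty W^1=W'^1$. Thus $g_\infty$ is an isomorphism of mixed Hodge structures from $(W^1,e^{iA_1}\hat F_1)$ to $(W'^1,e^{iA_1'}\hat F_1')$. Their operators $\delta$ are $A_1$ and $A_1'$. Hence $A=A'$.
\end{proof}

\begin{sbthm}\label{compare}
Along a subsequence, $\gamma$ is constant. For this value there are real vectors $u,u'$ and vectors $w,w'>0$ such that
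\[
\gamma e^{iN(u)}F=e^{iN'(u')}F',\qquad\gamma\cdot N(w)=N'(w').
\]
\end{sbthm}

\begin{proof}
By Lemma \ref{rescale} with $a=1$, there is $R\ge1$ such that $e^{iN(u)}F$ and $e^{iN'(u')}F'$ lie in $\cD$ for $u,u'\ge R$. For each large $n$ consider the pairs $(u,u')$ with
\[
R\le u\le y,\qquad R\le u'\le y',\qquad\gamma\cdot N(y-u)=N'(y'-u').
\]
They form a compact set containing $(y,y')$, and each of them satisfies
\begin{equation}\label{e:desc}
\gamma e^{iN(u)}aF=e^{iN'(u')}a'F'.
\end{equation}
Choose the pair so that the sum of its coordinates is least. We may assume that each coordinate converges or tends to $\infty$.

Suppose that some coordinate tends to $\infty$. Absorb the limits of the convergent coordinates into $F,F'$, and the deviations from these limits into conjugates of $a,a'$. By the choice of $R$, and since $u\le y$ and $u'\le y'$, equation \eqref{e:desc} then relates two sequences along orbits. Proposition \ref{lead} gives a nonzero $(\alpha,\alpha')\ge0$, supported on the unbounded coordinates, with $\gamma\cdot N(\alpha)=N'(\alpha')$ for infinitely many $n$. For large such $n$, the pair $(u-\alpha,u'-\alpha')$ contradicts minimality.

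So $(u,u')$ converges, and \eqref{e:desc} relates two convergent sequences in $\cD$. By properness $\gamma$ is bounded, hence constant along a subsequence. Pass to the limit in \eqref{e:desc}, and take $(w,w')=(y-u,y'-u')$ for one large $n$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\subsection{Passage to a faithful representation}

\begin{sbpara}\label{pol}
Let $V\in\Rep(G)$ be faithful. By $\R$-polarizability, a given point of $D$ is graded-polarized on $V$ by real forms $Q_w$ invariant under the identity component $(G')^\circ$ \cite[2.11]{De}. Such forms polarize the whole connected component of that point, since its graded Hodge structures are conjugate under $(G')^\circ(\R)$. We define $\cG$ and $\cD$ by such forms, for the component under consideration. Nilpotent elements of $\fg_\C$ map into the derived algebra of $\Lie(G/G_u)_\C$, so they lie in $\Lie\cG(\C)$. A nilpotent orbit whose cone is admissible on $V$ thus gives an orbit in the sense of \ref{orbit}.

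\emph{A connected subset of $\Dc\cap\cD$ which meets $D$ lies in $D$.} Indeed, at any point of $\Dc\cap\cD$ the direct summand $\Lie(G/G_u)$ of the $G$-module $\bigoplus_w\End\gr^W_wV$ is a Hodge structure of weight $0$. Hence $\fg_\C=\fg_\R+\Lie(G_u)_\C+F^0\fg_\C$, so the $G(\R)G_u(\C)$-orbit of every such point is open in $\Dc$.

With Lemma \ref{rescale} for $a=1$, this gives a criterion which we use twice:

$(*)$ \emph{If an admissible cone $\sigma$ is horizontal at $F\in\Dc$, and $e^{iyN}F\in D$ for one interior point $N$ and all $y\gg0$, then $(\sigma,F)$ generates a nilpotent orbit.}
\end{sbpara}

\begin{sblem}\label{tensor}
Let $(\sigma,F)$ generate a nilpotent orbit. Then $\sigma$ is admissible on every $U\in\Rep(G)$, each $(M(\sigma),F(U))$ is a mixed Hodge structure, and their bigradings come from a homomorphism $\mathbf G_m^2\to G_\C$.
\end{sblem}

\begin{proof}
Let $V$ be faithful and admissible, and let $T$ be a finite sum of tensor products of copies of $V$ and $V^*$. Then $T$ is admissible, and $\Ker N\cap W_w\subset M(\sigma)_w$ on $T$ for $N$ interior to $\sigma$. These are facts of linear algebra \cite[1.2.2.1, 1.2.1.3]{KNU3}.

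A $G$-stable rational line $\ell\subset T$ has a type $(p,p)$ on $D$. It lies in $W_{2p}$ and in $F^p$ for every $F\in\Dc$, and $N$ kills it. Hence
\begin{equation}\label{e:line}
\ell\subset F^p\cap\overline{F^p}\cap M(\sigma)_{2p}\subset I^{p,p}.
\end{equation}
By Chevalley's theorem, $G$ is the stabilizer in $\mathrm{GL}(V)$ of such a line. So the bigrading comes from $G_\C$. Every $U$ is a subquotient of some $T$, and therefore inherits a mixed Hodge structure.

Apply this to $(\tau,e^{iN(y)}F)$, for a face $\tau$ and $y\gg0$. We get $Y_\tau\in\fg_\C$ which splits $M(\tau)$ and preserves the filtrations of the faces of $\tau$. Let $U\subset T$ be a subrepresentation and let $\tau,\tau',N$ be as in \ref{nilp}. Let $U_{w,k}$ be the $(w+k)$-eigenspace of $Y_{\tau'}$ on $\gr^{M(\tau)}_wU_\C$. For $k\ge0$ the map $N^k:U_{w,k}\to U_{w,-k}$ is injective, as it is for $T$. By \eqref{e:line} for $\ell=\det U$,
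\[
\sum_{w,k}k\dim U_{w,k}=\operatorname{tr}(Y_{\tau'}-Y_\tau\mid U)=0.
\]
So all these maps are bijective, and $U$ is admissible. The quotient of two subrepresentations is then admissible too, since the $Y_\tau$ split the filtrations functorially.
\end{proof}

From now on $V$ is a faithful representation with a $\Gamma$-stable lattice $L$.

\subsection{Charts}

\begin{sbpara}\label{cell}
Fix $\sigma\in\Sigma$ and $F$ generating a nilpotent orbit. Let $\fg^{p,q}$ be the bigrading of Lemma \ref{tensor}, and put $\fb=\bigoplus_{p<0}\fg^{p,q}$. Then $\sigma_\C\subset\fg^{-1,-1}$. Choose a complement $\fc$ of $\sigma_\C$ in $\fb$ containing all $\fg^{p,q}$ with $p<-1$. It is an ideal of the nilpotent algebra $\fb$, and $\exp\fb$ acts freely on its open orbit through $F$. Hence
\begin{equation}\label{e:cell}
\sigma_\C\times\fc\to\Dc,\qquad(z,X)\mapsto e^ze^XF,
\end{equation}
is an open immersion of algebraic varieties.

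For $N\in\sigma$, the difference $e^{-X}\cdot N-N$ has components only with $p<-1$. Thus \emph{$N$ is horizontal at $e^ze^XF$ if and only if $[X,N]=0$.}
\end{sbpara}

\begin{sbpara}\label{chart}
Let $\Lambda$ be the lattice $\{N\in\sigma_\R:e^N\in\Gamma\}$, and choose nonzero generators $N_1,\dots,N_m\in\Lambda$ of $\sigma$. Let $P$ be the monoid of $\chi\in\Hom(\Lambda,\Z)$ which are nonnegative on $\sigma$, and let $P_0$ be a finite set of nonzero generators. A point $q$ of $\mathrm{toric}_\sigma=(\operatorname{Spec}\C[P])^{\mathrm{an}}$ determines the face $\sigma(q)$ on which all $\chi$ with $\chi(q)\ne0$ vanish. A \emph{logarithm} of $q$ is a $z\in\sigma_\C$ with $\chi(q)=e^{2\pi i\chi(z)}$ for these $\chi$. It is unique modulo $\Lambda+\sigma(q)_\C$. Put
\[
Z=\mathrm{toric}_\sigma\times\fc,\qquad Z_0=\{(q,X)\in Z:[X,\sigma(q)]=0\},
\]
and give $Z_0$ the strong topology. It is a log manifold, cut out by the components of the log $1$-form $[X,d\log q]$.

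Let $\rho_j(q)=\max\{|\chi(q)|:\chi\in P_0,\ \chi(N_j)>0\}$. If $\rho_j(q)=0$, then $N_j\in\sigma(q)$. For $k\ge1$ define $\cU_k\subset Z_0$ by the conditions
\[
|X|<1/k,\qquad|\chi(q)|<e^{-2\pi k\chi(N_1+\dots+N_m)},\qquad|[X,N_j]|\,|\log\rho_j(q)|^k<1
\]
for all $\chi\in P_0$ and all $j$. The last expression is read as $0$ where $\rho_j=0$. It is strongly continuous: on an analytic space mapping to $Z_0$, the Nullstellensatz locally bounds a power of $|[X,N_j]|$ by a multiple of $\rho_j$. So the $\cU_k$ are decreasing open neighborhoods of the point $(0,0)$.

Let $\Omega_k$ be the set of $(z,X)\in\sigma_\C\times\fc$ such that $|X|<1/k$ and $\operatorname{Im}z=N(y)$ for some $y\ge k$ with $|[X,N_j]|\le y_j^{-k}$ for all $j$. It is connected, since $X$ can be shrunk to $0$. If $(q,X)\in\cU_k$, $z$ is a logarithm of $q$, and $N$ is interior to $\sigma(q)$, then
\begin{equation}\label{e:deep}
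(z+icN,X)\in\Omega_k\qquad\text{for }c\gg0.
\end{equation}
Indeed, testing with $P_0$ shows that $\operatorname{Im}z+cN=N(y)$ with $y\ge k$, and then $\rho_j(q)\le e^{-y_j}$.
\end{sbpara}

\begin{sbpara}\label{taut}
If $(z_n,X_n)\in\Omega_n$ and $\operatorname{Re}z_n\to\beta$, then $e^{z_n}e^{X_n}F$ is a sequence along the orbit $(N;e^\beta F)$. By Lemma \ref{rescale}, the map \eqref{e:cell} therefore sends $\Omega_k$ into $\cD$ for large $k$, hence into $D$ by \ref{pol}. We consider only such $k$. By \eqref{e:deep} and $(*)$, each $(q,X)\in\cU_k$ defines a nilpotent orbit, generated by $(\sigma(q),e^ze^XF)$. This gives a map
\[
\varphi:\cU_k\to\Gamma\bs D_\Sigma,
\]
which sends $(0,0)$ to the class of $(\sigma,e^{\sigma_\C}F)$.

On $Z^{\log}$ the branches $z$ of $(2\pi i)^{-1}\log q$ form a $\Lambda$-torsor. Through $\exp:\Lambda\to\Gamma$ it defines a local system for each $U\in\Rep(G)$, with trivializations $\mu_z$ satisfying $\mu_{z+l}=e^l\mu_z$. In these trivializations, take the bundle $e^z(\cO_Z\otimes U)$ with the filtration $e^ze^XF(U)$. We call the result the \emph{standard family}. By Lemma \ref{tensor}, its restriction to $\cU_k$ is a $G$-LMH with $\Gamma$-level structure of type $(h_0,\Sigma)$. Its period map is $\varphi$.
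\end{sbpara}

We mark with primes the objects attached to a second pair $(\sigma',F')$.

\begin{sbprop}\label{finite}
Let $(z_n,X_n)\in\Omega_n$ and $(z_n',X_n')\in\Omega_n'$, with $\operatorname{Re}z_n$ and $\operatorname{Re}z_n'$ bounded. Suppose that $\gamma_ne^{z_n}e^{X_n}F=e^{z_n'}e^{X_n'}F'$ with $\gamma_n\in\Gamma$. Then infinitely many $\gamma_n$ are equal to one element $\gamma$, which carries $(\sigma,e^{\sigma_\C}F)$ to $(\sigma',e^{\sigma'_\C}F')$.
\end{sbprop}

\begin{proof}
The subgroup $\Gamma\cap(G')^\circ$ has finite index. After passing to a subsequence and translating the primed data, we may assume that it contains all $\gamma_n$. Then $\gamma_n\in\cG(\R)$, and by \ref{pol} the same forms $Q_w$ serve for both orbits. Theorem \ref{compare} gives a constant value $\gamma$ such that $\gamma\cdot\sigma$ and $\sigma'$ share an interior point, and $\gamma e^{\sigma_\C}F$ meets $e^{\sigma'_\C}F'$. The weak fan axiom gives $\gamma\cdot\sigma=\sigma'$.
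\end{proof}

\begin{sbcor}\label{sep}
For large $k$ the following hold.

$(1)$ If $\varphi(0,0)\ne\varphi'(0,0)$, then $\varphi(\cU_k)\cap\varphi'(\cU_k')=\emptyset$.

$(2)$ Let $\Gamma$ be neat. If $\gamma e^ze^XF=e^{z'}e^{X'}F$ with $\gamma\in\Gamma$ and $(z,X),(z',X')\in\Omega_k$, then $\gamma\in\exp\Lambda$. Moreover $\varphi$ is injective on $\cU_k$.
\end{sbcor}

\begin{proof}
An equality $\varphi(q,X)=\varphi'(q',X')$ gives $\gamma\in\Gamma$ and logarithms $z,z'$ with $\gamma\cdot\sigma(q)=\sigma'(q')$ and $\gamma e^ze^XF=e^{z'}e^{X'}F'$. Add $icN$ to $z$ and $ic\,\gamma\cdot N$ to $z'$, as in \eqref{e:deep}, to bring the two points into $\Omega_k$ and $\Omega_k'$. Multiplying $\gamma$ by elements of $\exp\Lambda$ and $\exp\Lambda'$ makes the real parts bounded. So (1) follows from Proposition \ref{finite}.

In the same way, the first assertion of (2) reduces to the claim that an element $\gamma$ fixing $(\sigma,e^{\sigma_\C}F)$ lies in $\exp\Lambda$. Such a $\gamma$ permutes the primitive generators of the edges of $\sigma$, so it acts trivially on $\sigma$ by neatness. Write $\gamma F=e^\zeta F$ with $\zeta\in\sigma_\C$, and choose $l_n\in\Lambda$ with $\operatorname{Re}(n\zeta)-l_n$ bounded. Then
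\[
e^{-l_n}\gamma^ne^{iN(y)}F=e^{iN(y)+n\zeta-l_n}F.
\]
With $y=y(n)$ large enough, Proposition \ref{finite} shows that two of the elements $e^{-l_n}\gamma^n$ coincide. So $\gamma^d=e^l$ with $d>0$ and $l\in\Lambda$. By neatness $\gamma$ is unipotent, and $\gamma=e^{l/d}\in\exp\Lambda$.

Injectivity now follows from the first paragraph and the injectivity of \eqref{e:cell}.
\end{proof}

\subsection{Lifting period maps to charts}

\begin{sbprop}\label{lift}
Let $(H,\mu)$ on $S\in\cB(\log)$ have type $(h_0,\Sigma)$. Suppose that its period map sends $s$ to $\varphi(e)$, where $e\in\cU_k$. Then, near $s$, $(H,\mu)$ is the pull-back of the standard family by a morphism $f$ to $\cU_k$ with $f(s)=e$.
\end{sbprop}

\begin{proof}
\emph{Step 1: a morphism to $Z$.} Write $e=(q_0,X_0)$ and $\tau=\sigma(q_0)$, and let $z_0$ be a logarithm of $q_0$. Choose $\tilde s$ and a representative of $\mu$ for which the nilpotent orbit at $s$ is $(\tau,e^{\tau_\C+z_0}e^{X_0}F)$. The logarithm of the monodromy is a homomorphism $\pi_1(s^{\log})\to\Lambda$. Lift its dual to $\Hom(\Lambda,\Z)\to M^{\mathrm{gp}}_{S,s}$. This maps $P$ into $M_{S,s}$, so it defines a germ $q:S\to\mathrm{toric}_\sigma$, with $\sigma(q(s))=\tau$.

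Let $z$ be a branch of $(2\pi i)^{-1}\log q$ at $\tilde s$. The vector bundle of $H(U)$ is the monodromy-invariant part $e^z(\cO_{S,s}\otimes U)$ of $\cO^{\log}_{S,\tilde s}\otimes U$ \cite[\S2.3]{KU}. So the Hodge filtration is $e^z\Phi$, where $\Phi$ is an exact $\otimes$-filtration over $\cO_{S,s}$ with $\Phi(s)\in e^{\fb}F$.

Write $\Phi(V)=gF(V)$, where $g-1$ has coefficients in $\cO_{S,s}$ and lowers the first index of the bigrading. Let $v$ span a line defining $G$, as in \eqref{e:line}. By functoriality $v\in\Phi^p$. So $g^{-1}v-v$ lies both in $F^p$ and in $\bigoplus_{p'<p}I^{p',q}$, and vanishes. Hence $g\in G(\cO_{S,s})$, and $g=e^\zeta e^X$ with $\zeta\in\cO_{S,s}\otimes\sigma_\C$ and $X\in\cO_{S,s}\otimes\fc$.

Multiply $q$ by the unit $e^{2\pi i\zeta}$, which replaces $z$ by $z+\zeta$. The Hodge filtration is now $e^ze^XF$. Thus $(H,\mu)$ is near $s$ the pull-back of the standard family by $f=(q,X):S\to Z$. The injectivity of \eqref{e:cell} gives $f(s)=e$.

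\emph{Step 2: $f^{-1}(\cU_k)$ is open.} This will finish the proof, because $f$ restricts there to a morphism to the strong subspace $\cU_k$. Since $S$ has the strong topology, we may assume that $S$ is analytic. It then suffices to show that $f$ maps a neighborhood of any $s\in f^{-1}(\cU_k)$ into $Z_0$. (For a fan this is immediate from \ref{type} and \ref{cell}.)

Suppose not. The complement of $f^{-1}(Z_0)$ is analytically constructible. So there is a holomorphic disc through $s$, with coordinate $u$, such that for $u\ne0$ the face $\tau'=\sigma(q(u))$ is constant and $[X(u),\tau']\ne0$.

Pull the log structure back to the disc. Choose a basis of $M^{\mathrm{gp}}/\cO^\times$ at $0$ which extends a basis of the part becoming trivial for $u\ne0$, and specialize the logarithms of the remaining members to $0$. At $u=e^{2\pi iw}$, this specializes $z$ to $c(u)+wN_0$, where $c$ is holomorphic on the disc and $N_0\in\Lambda$. Put
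\[
F(u,w)=e^{c(u)+wN_0}e^{X(u)}F.
\]
By \ref{type}, for each $w$ with large imaginary part some $\sigma''\in\Sigma$ shares an interior point with $\tau'$ and generates a nilpotent orbit with $F(e^{2\pi iw},w)$. As $\Sigma$ is countable, one $\sigma''$ serves for uncountably many $w$.

Horizontality of $\sigma''$ at $F(u,w)$ is expressed by polynomials in $w$ with coefficients holomorphic in $u$. They vanish on $u=e^{2\pi iw}$ by the identity theorem. Hence they vanish identically, since each $u\ne0$ has infinitely many logarithms. So $\sigma''$ is horizontal at $F(0,w)$ for all $w$.

The disc $u\mapsto(q(u)e^{2\pi i(c(0)-c(u))},X(0))$ lies in $Z_0$, because $\tau'\subset\sigma(q(0))$. It passes through $f(s)$, so it lies in $\cU_k$ for small $u$. By \ref{taut}, $(\tau',F(0,w))$ generates a nilpotent orbit for $\operatorname{Im}w\gg0$. By $(*)$, applied to the common interior point, so does $(\sigma'',F(0,w))$. Hence $\sigma''=\tau'$, and \ref{cell} gives $[X(u),\tau']=0$, a contradiction.
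\end{proof}

\subsection{End of the proof}

\begin{sbpara}
\emph{Proof of Theorem \ref{main} (1).} Each $\varphi$ is continuous, being a period map. It is open by Proposition \ref{lift} and the definition of the topology. So Corollary \ref{sep} (1) separates any two points.
\end{sbpara}

\begin{sbpara}
\emph{Proof of Theorem \ref{main} (2).} Let $\Gamma$ be neat and $k$ large. By Corollary \ref{sep} (2), $\varphi$ is a homeomorphism onto an open set.

The sheaves $\cO$ and $M$ of $\cU_k$ inject into the sheaf of functions. Indeed, $M_Z\subset\cO_Z$, the space $Z$ is locally irreducible, and every strong neighborhood of a point contains nonempty ordinary open subsets of $\{\sigma(q)=0\}$ arbitrarily near that point.

Now $\varphi$ is a period map, and every period map into its image factors locally through a morphism to $\cU_k$. So $\varphi$ identifies these sheaves with those of \ref{type}. Thus $\Gamma\bs D_\Sigma$ is covered by open subspaces isomorphic to the log manifolds $\cU_k$.
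\end{sbpara}

\begin{sbpara}
\emph{Proof of Theorem \ref{main} (3).} Let $f_1,f_2:S\to\cU_k$ be morphisms, $f_j=(q_j,X_j)$, and let $\iota$ be an isomorphism between the two pull-backs of the standard family. We claim that $f_1=f_2$ and $\iota=1$.

At $\tilde s$, in the trivializations given by branches $z_1,z_2$, the map $\iota$ is an element $\gamma\in\Gamma$. It intertwines the monodromies and satisfies
\[
\gamma e^{z_1}e^{X_1}F=e^{z_2}e^{X_2}F\qquad\text{over }\cO^{\log}_{S,\tilde s}.
\]
By \eqref{e:deep}, a specialization far enough in the direction of the monodromy cone sends both $(z_j,X_j)$ into $\Omega_k$. So $\gamma\in\exp\Lambda$ by Corollary \ref{sep} (2), and a change of branch makes $\gamma=1$. Since \eqref{e:cell} is an immersion, $z_1=z_2$ and $X_1=X_2$ over $\cO^{\log}_{S,\tilde s}$. Exponentiating gives $q_1=q_2$ as log morphisms, which proves the claim.

Thus the local morphisms and isomorphisms of Proposition \ref{lift} are unique. Applied to the charts themselves, this glues the standard families to one object on $\Gamma\bs D_\Sigma$. Applied to any $(H,\mu)$ of type $(h_0,\Sigma)$, it shows that $(H,\mu)$ is the pull-back of this object by exactly one morphism. \qed
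\end{sbpara}

\section{Examples}\label{s:ex}

\subsection{The hypothesis on $\Gamma$}

\begin{sbpara}\label{counter}
In \cite[2.3.3]{KNU}, $\Gamma$ is only required to preserve a lattice. This is not enough. Let $K$ be a real quadratic field, $G=\mathrm{Res}_{K/\Q}(\mathbf G_a\rtimes\mathbf G_m)$, and $h_0(z)=|z|^{-2}$. Then $G/G_u$ is a torus, so $h_0$ is $\R$-polarizable, and $D=G_u(\C)=\C^2$.

Let $\Sigma$ consist of the zero cone, and let $\Gamma$ be generated by a totally positive unit $\eta>1$. This group is neat and preserves a lattice in $K^2$. Its generator acts on $D$ by $(z_1,z_2)\mapsto(\eta z_1,\eta^{-1}z_2)$. The equivalent points $(\eta^{-n},1)$ and $(1,\eta^{-n})$ tend to the inequivalent points $(0,1)$ and $(1,0)$. So $\Gamma\bs D$ is not Hausdorff.
\end{sbpara}

\subsection{Higher Albanese manifolds}

\begin{sbpara}
In \cite[\S5]{KNU}, higher Albanese manifolds and their partial compactifications appear as fibers in spaces $\Gamma\bs D_\Sigma$ with $\Gamma\subset G_u(\Q)$. Since $\Lie G_u$ has negative weights, $G_u\subset G'$, and the hypothesis of \ref{data} holds. Theorem \ref{main} therefore supplies the moduli theorem on which \cite[Theorems 5.1.10 and 5.2.4]{KNU} rest.
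\end{sbpara}

\end{document}
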